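# A short proof of Borinsky's chain rule for factorially divergent power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borinsky proved that power series whose coefficients have a factorial asymptotic expansion are closed under composition and inversion, and he computed the resulting expansions. We give a short proof of the full theorem. At each order of approximation these series form a Banach algebra on which $x^2\,d/dx$ is bounded. The Taylor series for a composition and the Lagrange series for an inverse therefore converge like exponential series, and their asymptotics can be read off term by term.

## 1. The theorem

Fix $\alpha>0$ and $\beta\in\mathbb R$. For $n+\beta>0$ put $w_n=\alpha^{n+\beta}\Gamma(n+\beta)$, so that

$$w_{n+1}=\alpha(n+\beta)\,w_n. \tag{1}$$

Let $F_\beta$ be the space of series $f=\sum f_nx^n\in\mathbb R[[x]]$ for which there are real numbers $c_0,c_1,\dots$ such that, for every $R\ge0$,

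$$f_n=\sum_{k=0}^{R-1}c_k\,w_{n-k}+O(w_{n-R})\qquad(n\to\infty). \tag{2}$$

Since $w_{n-1}=o(w_n)$, condition (2) for a single $R$ determines $c_0,\dots,c_{R-1}$. Put $\mathcal A_\beta f=\sum_k c_kx^k$. The map $\mathcal A_\beta$ is linear and vanishes on polynomials. In [3], $F_\beta$ and $\mathcal A_\beta$ are written $\mathbb R[[x]]^\alpha_\beta$ and $\mathcal A^\alpha_\beta$.

**Theorem** (Borinsky [3, Theorem 35]). *Let $f,g\in F_\beta$ with $g_0=0$ and $g_1=1$, and let $h$ be the compositional inverse of $g$. Then $f\circ g$ and $h$ belong to $F_\beta$, and*

$$\mathcal A_\beta(f\circ g)=f'(g)\,\mathcal A_\beta g+\Big(\frac xg\Big)^{\beta}e^{(1/x-1/g)/\alpha}\,(\mathcal A_\beta f)(g), \tag{3}$$

$$\mathcal A_\beta h=-h'\,\Big(\frac xh\Big)^{\beta}e^{(1/x-1/h)/\alpha}\,(\mathcal A_\beta g)(h). \tag{4}$$

Here $1/x-1/g$ is a power series, and $(x/g)^\beta$ is defined by the binomial series. Infinite sums of power series, including exponentials, are understood coefficientwise.

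### Previous work

Bender [1] treated the substitution of a rapidly divergent series into an analytic function. Bender and Richmond [2] proved a result that gives the leading term of (4). For coefficients growing faster than factorially, see [2] and the appendix of Chen, Möller and Zagier [5].

The only proof of the full theorem known to me is Borinsky's [3], also presented in [4, §4.4]. It first establishes a product rule, norm estimates for products, and a version of Bender's theorem. Fifteen further auxiliary statements follow (numbers 37–51 in [3]). They expand the coefficients of $f\circ h$ by Lagrange inversion, rearrange them into a triple sum with a Chu–Vandermonde identity, and bound four separate error terms. A final calculation and a second Lagrange inversion give (3) and (4).

Analogous formulas hold for the alien derivations of Écalle [6]. Working with Taylor's and Lagrange's series in the coordinate $1/x$ is standard in that theory (see Sauzin [8]), and I take this idea from there. Those results assume analytic continuation of Borel transforms, which (2) does not require.

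### What is new

The contribution is the proof. It rests on two observations about the series satisfying (2) for one fixed $R$.

1. Modulo an ideal of error terms, they have the form $p+qE$, where $p,q$ are polynomials and $E$ is one fixed series with $E^2\equiv0$. This makes the product rule a one-line calculation.
2. They form a Banach algebra on which $D=x^2\,d/dx$ is bounded. This gives closure under composition and inversion with no further coefficient estimates.

Bender's theorem, the Chu–Vandermonde identity, the triple sum and its error analysis are not needed.

Several elementary ingredients are shared with [3]: the estimate (7), the rules (5), the shift of $\beta$, and the series $1/x-1/g$. Norms also appear there, but their completeness is not used. Everything needed is proved below, apart from basic facts about Banach spaces and the classical Lagrange formula [7, Appendix A.6]. That formula says that the compositional inverse $h$ of any $g\in x+x^2\mathbb R[[x]]$ satisfies

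$$h_n=\frac1n\,[x^{n-1}]\,(x/g)^n\qquad(n\ge1). \tag{L}$$

## 2. Two lemmas

Throughout, $D=x^2\,d/dx$, so $Dx^n=nx^{n+1}$. We write $F$ and $\mathcal A$ when $\beta$ is fixed.

**Lemma 1.** *Let $\beta>0$ and $a,b\in F$.*

*(i) The series $ab$ and $Da$ belong to $F$, and*

$$\mathcal A(ab)=a\,\mathcal Ab+b\,\mathcal Aa,\qquad \mathcal A(Da)=(D-\beta x+\alpha^{-1})\,\mathcal Aa. \tag{5}$$

*(ii) The sums*

$$\sum_{k\ge0}\frac{b^k\,D^ka}{k!}\qquad\text{and}\qquad\sum_{k\ge1}\frac{D^{k-1}(b^ka)}{k!} \tag{6}$$

*belong to $F$, and $\mathcal A$ may be applied to them term by term.*

**Proof.** By (1), the ratio $w_{j+1}/w_j$ increases with $j$. Hence $w_jw_{n-j}$ decreases as $j$ moves towards $n/2$. For fixed $R\ge0$ and $n\ge 2R+2$ this gives

$$\sum_{j=R}^{n-R}w_jw_{n-j}\le 2w_Rw_{n-R}+n\,w_{R+1}w_{n-R-1}=O(w_{n-R}). \tag{7}$$

Let $B$ be the Banach space of series $r$ with $\|r\|_B=\sup_n|r_n|/w_n<\infty$. It contains the polynomials. By (7) with $R=0$, and because $nw_n\le w_{n+1}/\alpha$, there is a constant $C$ such that

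$$\|rs\|_B\le C\|r\|_B\|s\|_B,\qquad \|Dr\|_B\le\alpha^{-1}\|r\|_B\qquad(r,s\in B). \tag{8}$$

Fix $R\ge1$ and put

$$I=x^RB,\qquad E=\sum_{n\ge R}w_nx^n\in B.$$

Thus $I$ consists of the series divisible by $x^R$ whose $n$th coefficient is $O(w_{n-R})$. It is an ideal of the ring $B$. It is stable under $D$, because

$$D(x^Rr)=x^R(Dr+Rxr). \tag{9}$$

Write $\equiv$ for congruence modulo $I$. From (7) and (1), respectively,

$$E^2\equiv0,\qquad DE=(\alpha^{-1}-\beta x)E-\alpha^{-1}w_Rx^R\equiv(\alpha^{-1}-\beta x)E. \tag{10}$$

Let $V_R\subset B$ be the space of series satisfying (2) for this one value of $R$. By uniqueness of the $c_k$, we have $F=\bigcap_{R\ge1}V_R$. Condition (2) says exactly that

$$f\equiv p+qE,\qquad\text{where}\quad p=\sum_{k<R}f_kx^k,\quad q=\sum_{k<R}c_kx^k.$$

Indeed, $f-p-qE$ is divisible by $x^R$, and its $n$th coefficient is $f_n-\sum_{k<R}c_kw_{n-k}$ for $n\ge2R$. Consequently

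$$V_R=W\oplus I,\qquad W=\{p+qE:\ p,q\in\mathbb R[x]\text{ of degree}<R\}.$$

The sum is direct because $f\equiv p+qE$ determines $p$ by reduction modulo $x^R$, and determines $q$ by uniqueness of the $c_k$.

*Proof of (i).* By (10),

$$\begin{aligned}(p+qE)(\tilde p+\tilde qE)&\equiv p\tilde p+(p\tilde q+\tilde pq)E,\\ D(p+qE)&\equiv Dp+(Dq-\beta xq+\alpha^{-1}q)E.\end{aligned}$$

The polynomials on the right may be reduced modulo $x^R$, since $x^R\in I$. So $V_R$ is closed under products and under $D$, and the formulas (5) hold modulo $x^R$. As $R$ is arbitrary, (i) follows.

*Proof of (ii).* Give $I$ the complete norm $\|x^Rr\|_I=\|r\|_B$. Give the finite-dimensional space $W$ any norm, and give $V_R=W\oplus I$ the sum of the two norms. Then $V_R$ is a Banach space, and its inclusion in $B$ is bounded by (8).

By (8) and (9), multiplication $V_R\times I\to I$ and the map $D\colon I\to I$ are bounded. Multiplication $W\times W\to V_R$ and the map $D\colon W\to V_R$ are bounded because $W$ is finite-dimensional. Hence multiplication and $D$ are bounded on $V_R$.

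It follows that the $k$th term of either sum in (6) has norm at most $K^{k+1}/k!$, with $K$ independent of $k$. Both sums therefore converge in $V_R$. Convergence in $V_R$ implies convergence in $B$, and hence coefficientwise convergence. So the limits do not depend on $R$ and belong to $\bigcap_R V_R=F$.

Finally, the linear map $f\mapsto q$ is continuous on $V_R$, since it factors through the projection onto $W$. Thus $\mathcal A$ may be applied term by term modulo $x^R$, for every $R$. ∎

The second lemma is purely formal. For $\gamma=\lambda=0$ it is Taylor's formula in the coordinate $-1/x$.

**Lemma 2.** *Let $a,u\in\mathbb R[[x]]$ and $\gamma,\lambda\in\mathbb R$, and put $g=x/(1-xu)$. Then*

$$\sum_{k\ge0}\frac{u^k}{k!}\,(D-\gamma x+\lambda)^ka=e^{\lambda u}\Big(\frac xg\Big)^{\gamma}a(g).$$

**Proof.** Put $M=D-\gamma x$, so that $Mx^n=(n-\gamma)x^{n+1}$. By the binomial series,

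$$\sum_{k\ge0}\frac{u^k}{k!}M^kx^n=x^n\sum_{k\ge0}\binom{\gamma-n}{k}(-xu)^k=x^n(1-xu)^{\gamma-n}=\Big(\frac xg\Big)^{\gamma}g^n.$$

Multiplying by $a_n$ and summing over $n$ proves the case $\lambda=0$. In general, expanding $(M+\lambda)^k$ gives

$$\sum_{k\ge0}\frac{u^k}{k!}(M+\lambda)^ka=\sum_{i\ge0}\frac{(\lambda u)^i}{i!}\;\sum_{j\ge0}\frac{u^j}{j!}M^ja.$$

The rearrangement is valid because, modulo any $x^N$, only $j<N$ contributes, and the sum over $i$ converges absolutely in each coefficient. ∎

## 3. Proof of the theorem

Write $g=x+x^2v$ and put

$$u=\frac1x-\frac1g=\frac{v}{1+xv},\qquad\text{so that}\qquad \frac xg=1-xu.$$

**Step 1: we may assume that $\beta>0$ and $v\in F_\beta$.** For an integer $m\ge0$, replacing $\beta$ by $\beta+m$ replaces $w_n$ by $w_{n+m}$. Reindexing (2) therefore shows that, for $a,c\in\mathbb R[[x]]$,

$$a\in F_\beta\ \text{ and }\ \mathcal A_\beta a=c\quad\Longleftrightarrow\quad a\in F_{\beta+m}\ \text{ and }\ \mathcal A_{\beta+m}a=x^mc. \tag{11}$$

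Also $v\in F_{\beta+2}$, since $v_n=g_{n+2}$. Choose $m\ge2$ with $\beta+m>0$. Then $f,g,v\in F_{\beta+m}$.

Passing from $\beta$ to $\beta+m$ multiplies the right sides of (3) and (4) by $x^m$, because $(x/g)^mg^m=(x/h)^mh^m=x^m$. By (11), the conclusions for $\beta+m$ imply those for $\beta$, including membership in $F_\beta$. We now rename $\beta+m$ as $\beta$.

**Step 2: $u\in F$ and $\mathcal Ag=g^2\mathcal Au$.** Since $D^kx=k!\,x^{k+1}$, Lemma 1 gives

$$u=v-v^2\,\frac{x}{1+xv}=v-v^2\sum_{k\ge0}\frac{(-v)^kD^kx}{k!}\in F.$$

Applying the product rule to $g\,(1-xu)=x$ yields $(x/g)\,\mathcal Ag-xg\,\mathcal Au=0$. Hence $\mathcal Ag=g^2\mathcal Au$.

**Step 3: composition.** By Lemma 2 with $\gamma=\lambda=0$,

$$f\circ g=\sum_{k\ge0}\frac{u^kD^kf}{k!}.$$

This belongs to $F$ by Lemma 1(ii). Apply $\mathcal A$ term by term using (5), and evaluate the two resulting sums by Lemma 2:

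$$\begin{aligned}\mathcal A(f\circ g)&=(\mathcal Au)\sum_{k\ge1}\frac{u^{k-1}}{(k-1)!}D^kf+\sum_{k\ge0}\frac{u^k}{k!}(D-\beta x+\alpha^{-1})^k\mathcal Af\\ &=(\mathcal Au)\cdot(Df)(g)+e^{u/\alpha}\Big(\frac xg\Big)^{\beta}(\mathcal Af)(g).\end{aligned}$$

Since $(Df)(g)=g^2f'(g)$ and $g^2\mathcal Au=\mathcal Ag$, this is (3).

**Step 4: inversion.** Substituting $x/g=1-xu$ in (L) gives, for $n\ge2$,

$$h_n=\sum_{k=1}^{n-1}\frac{(n-1)(n-2)\cdots(n-k+1)}{k!}\,[x^{n-k-1}](-u)^k,$$

where the product in the numerator is empty for $k=1$. The $k$th summand is the coefficient of $x^n$ in $D^{k-1}\big((-u)^kx^2\big)/k!$, a series divisible by $x^{k+1}$. Therefore

$$h=x+\sum_{k\ge1}\frac{D^{k-1}\big((-u)^kx^2\big)}{k!},$$

and $h\in F$ by Lemma 1(ii).

We may now apply Step 3 with $f=h$. Since $h\circ g=x$ and $\mathcal Ax=0$,

$$0=h'(g)\,\mathcal Ag+\Big(\frac xg\Big)^{\beta}e^{(1/x-1/g)/\alpha}\,(\mathcal Ah)(g).$$

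Substituting $h$ for $x$ gives

$$0=h'\cdot(\mathcal Ag)(h)+\Big(\frac hx\Big)^{\beta}e^{(1/h-1/x)/\alpha}\,\mathcal Ah.$$

Solving for $\mathcal Ah$ gives (4). ∎
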